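\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PT}{\emph{PT}}

\begin{document}

\title{Wadati potentials with two exact solitons\\ in the Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing constructions of exactly solvable Wadati potentials, $V=-W^2+iW_x$, supply one
soliton per potential. We show how to generate a potential together with \emph{two}
solitons, from a single free function and with arbitrarily prescribed propagation
constants. Every pair of solitons of a nowhere constant base $W$ is obtained in this way.
The procedure yields exact \emph{asymmetric} solitons in smooth \PT-symmetric potentials.
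We also give potentials with two and three solitons in elementary functions, and turn each
bright soliton into a dark one supported by the same potential. Finally, we prove that the
quadrature-free form of the procedure has no analogue for three solitons.
\end{abstract}

\section{Introduction}

Elongated condensates that exchange atoms with their surroundings, and optical beams in
Kerr media with gain and loss, are governed by the Gross-Pitaevskii equation
\be
i\Psi_t+\Psi_{xx}-V(x)\Psi+g|\Psi|^2\Psi=0
\label{GP}
\ee
with a complex potential. The potentials of interest here are those of Wadati \cite{Wadati},
\be
V=-W^2+iW_x .
\label{V}
\ee
The real function $W(x)$ is called the base. An even base makes the potential
\PT-symmetric: $V^*(x)=V(-x)$.

The class \eqref{V} owes its popularity to the abundance of its nonlinear modes. These form
continuous families even when the base has no symmetry \cite{Tsoy,KZ,NY}, a fact traced to
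a first integral of the stationary equation \cite{KZ}. When the base is even, asymmetric
solitons may branch off the symmetric ones \cite{Yang}. These phenomena have been explored
by numerical and asymptotic methods; see \cite{CSH,CCFK} for recent work.

Exact solitons are much scarcer. The first were found in the Scarff II potential
\cite{Ziad,Shi}. Barashenkov, Zezyulin and Konotop \cite{BZK} then devised a systematic
procedure which converts an arbitrary seed function into a base and a soliton, bright or
dark. Its application to through-flows was developed in \cite{ZBK}. The procedure determines
the base from one soliton, and says nothing about the other solitons of the resulting
potential. Symmetry breaking illustrates the limitation. An asymmetric soliton of an even
base comes with its mirror image, so one has to control two solutions at once. Exact
symmetry-broken states are known in piecewise constant and delta-function models
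\cite{Mahmud,MMD}, but we know of none in a smooth \PT-symmetric potential.

The linear theory has passed this stage. Tkachuk \cite{Tkachuk} constructed potentials with
two known eigenstates from one generating function, and Bagchi and Quesne \cite{BQ} carried
his method over to \PT-symmetric operators. That method relies on the factorisation of
linear operators and does not apply to \eqref{GP}.

The present paper solves the two-state problem for the nonlinear equation. Our seed is the
plane curve traced by the two densities. The base, both solitons and the coordinate $x$
itself are all recovered from the shape of this curve.

Section \ref{dens} rewrites the stationary equation in suitable variables. Section
\ref{general} formulates the procedure and proves that it is exhaustive. Section
\ref{presc} realises any two distinct propagation constants, and section \ref{elem} gives
elementary examples with two and three solitons. Asymmetric solitons are constructed in
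section \ref{asym} and dark ones in section \ref{dark}. Section \ref{three} explains why
the procedure stops at two.

\section{Density equations: attractive and repulsive nonlinearity}
\label{dens}

Let $\sigma=\operatorname{sgn}g$ and $\Psi=\sqrt{2/|g|}\,u(x)e^{i\kappa^2t}$, with
$\kappa>0$. Equation \eqref{GP} becomes
\be
u_{xx}+(W^2-iW_x)u+2\sigma|u|^2u=\kappa^2u .
\label{stat}
\ee
The base is assumed smooth and bounded. By a (bright) soliton we mean a nonzero solution
with $u,u_x\to0$ as $|x|\to\infty$.

We start from the first-order system of \cite{BZK},
\be
u_x=iWu-v,\qquad v_x=-iWv+(2\rho-\kappa^2)u ,
\label{sys}
\ee
and use the quadratic quantities
\[
\rho=\sigma|u|^2,\qquad Z=\xi+i\eta=\sigma u^*v .
\]
The density $\rho$ carries the sign of the nonlinearity, so that attraction and repulsion
can be treated together.

The system \eqref{sys} gives $\rho_x=-2\xi$ and $(\sigma|v|^2)_x=(\kappa^2-2\rho)\rho_x$.
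A soliton therefore obeys $\sigma|v|^2=\rho(\kappa^2-\rho)$, which is the first integral of
\cite{KZ}. In particular it has no nodes: $u=0$ would force $v=0$ at the same point, hence
$u\equiv0$. Differentiating $Z$ and eliminating $|v|^2$, we obtain
\be
\rho_x=-2\xi,\qquad Z_x=-2iWZ-P'(\rho),\qquad |Z|^2=P(\rho),
\label{bloch}
\ee
where
\[
P(\rho)=\rho^2(\kappa^2-\rho).
\]
Equivalent hydrodynamic equations appear in \cite{CSH}.

Conversely, let $(\rho,Z)$ solve \eqref{bloch} with $\rho\neq0$. The ratio $q=Z/\rho$
satisfies
\be
|q|^2=\kappa^2-\rho,\qquad q_x=-2iWq+q^2+2\rho-\kappa^2 .
\label{ric}
\ee
Define
\be
u=\sqrt{|\rho|}\,e^{i\theta},\qquad \theta_x=W-\frac{\eta}{\rho}.
\label{u}
\ee
Then $u_x=(iW-q)u$, and by \eqref{ric} the pair $u$, $v=qu$ solves \eqref{sys} with
$\sigma=\operatorname{sgn}\rho$. If $\rho\to0$ at both infinities, then $q$ is bounded and
$u$ is a soliton.

When checking examples, it is enough to verify that
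\be
\eta_x=W\rho_x,\qquad \tfrac14\rho_x^2+\eta^2=P(\rho),
\label{short}
\ee
provided $\rho_x\ne0$ on a dense set. Indeed, the derivative of the second equation is
$\rho_x(2W\eta-P'-\xi_x)=0$, and this supplies the remaining equation of \eqref{bloch}.

\section{General procedure: two solitons in one potential}
\label{general}

Consider two solitons $(\rho_j,Z_j)$ of the same base, with propagation constants
$\kappa_j^2$, $j=1,2$. Write $P_j=\rho_j^2(\kappa_j^2-\rho_j)$ and
$P_j'=2\kappa_j^2\rho_j-3\rho_j^2$. According to \eqref{bloch}, the base rotates $Z_1$ and
$Z_2$ at the same rate. It therefore drops out of the equation for the product
\[
Z_1^*Z_2=S+i\Gamma .
\]
The real part of that equation is $S_x=-P_1'\xi_2-P_2'\xi_1$. Let $\tau$ be any parameter
increasing with $x$, and let a dot denote $d/d\tau$. Then
\be
2\dot S=P_1'\dot\rho_2+P_2'\dot\rho_1 .
\label{S}
\ee
This relation contains neither $W$ nor $x$. Since $S$ vanishes at infinity, it is fixed by
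the \emph{seed curve} $(\rho_1(\tau),\rho_2(\tau))$ alone. So are the functions
\be
G=P_1P_2-S^2,\qquad N=P_1\dot\rho_2^2-2S\dot\rho_1\dot\rho_2+P_2\dot\rho_1^2 .
\label{GN}
\ee

Evidently $G=\Gamma^2$ and $N=|\dot\rho_1Z_2-\dot\rho_2Z_1|^2$. On the other hand,
$\dot\rho_j=-2\dot x\xi_j$ implies
\be
\dot\rho_1Z_2-\dot\rho_2Z_1=i\omega,\qquad \omega=-2\dot x\Gamma .
\label{om}
\ee
Hence $N=\omega^2=4\dot x^2G$. Multiplying \eqref{om} by $Z_1^*$ and by $Z_2^*$ and taking
real parts, we find that wherever $G>0$,
\be
\dot x=\frac12\sqrt{\frac NG},\qquad
\eta_1=\frac{S\dot\rho_1-P_1\dot\rho_2}{\omega},\qquad
\eta_2=\frac{P_2\dot\rho_1-S\dot\rho_2}{\omega},\qquad \omega=\pm\sqrt N .
\label{rec}
\ee
The base follows from the first equation in \eqref{short}:
\be
W=\frac{\dot\eta_1}{\dot\rho_1}=\frac{\dot\eta_2}{\dot\rho_2}.
\label{W}
\ee
The two signs of $\omega$ correspond to $W$ and $-W$.

We now reverse the argument. Take \emph{any} smooth curve with
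$(\dot\rho_1,\dot\rho_2)\neq(0,0)$ and any solution $S$ of \eqref{S}, subject only to
\be
P_1>0,\qquad G>0 .
\label{adm}
\ee
The quadratic form $N$ is then positive. Define $x$ and $\eta_j$ by \eqref{rec}, and put
$\xi_j=-\frac12\rho_{j,x}=-\dot\rho_j\sqrt{G/N}$. The algebraic identities
\begin{gather}
(S\dot\rho_1-P_1\dot\rho_2)^2+G\dot\rho_1^2=P_1N,\qquad
(P_2\dot\rho_1-S\dot\rho_2)^2+G\dot\rho_2^2=P_2N,\label{id}\\
(S\dot\rho_1-P_1\dot\rho_2)(P_2\dot\rho_1-S\dot\rho_2)+G\dot\rho_1\dot\rho_2=SN\nonumber
\end{gather}
show that $Z_j=\xi_j+i\eta_j$ satisfy $|Z_j|^2=P_j$ and $\re Z_1^*Z_2=S$. Differentiating
the first of these relations gives $\re\,[Z_j^*(Z_{j,x}+P_j')]=0$. Since $Z_j\ne0$, it
follows that
\[
Z_{j,x}=-2iW_jZ_j-P_j'
\]
for some smooth real functions $W_1$ and $W_2$. Differentiating the second relation gives
\[
S_x=-P_1'\xi_2-P_2'\xi_1-2(W_1-W_2)\Gamma .
\]
By \eqref{S}, the last term is zero. As $\Gamma^2=G>0$, we conclude that $W_1=W_2$. Thus
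both pairs $(\rho_j,Z_j)$ solve \eqref{bloch} with one and the same base. This base is
smooth and is given by \eqref{W}, where at least one denominator is nonzero at every point.

Suppose, in addition, that $\rho_1$ and $\rho_2$ tend to zero at both ends of the parameter
interval. The derivative $(\ln|\rho_1|)_x$ is bounded in modulus by
$2\sqrt{\kappa_1^2-\rho_1}$, so $x$ automatically covers the whole line. This proves the
first half of our main result.

\medskip\noindent
\textbf{Construction.} \emph{Let $\kappa_1,\kappa_2>0$. Let a smooth regular seed curve
issue from the origin, return to it, and satisfy \eqref{adm} in between. Then equations
\eqref{S}, \eqref{GN}, \eqref{rec}, \eqref{W} and \eqref{u} define a smooth base on the
whole line and two localised solutions of \eqref{stat}, with $\kappa=\kappa_j$ and
$\sigma=\operatorname{sgn}\rho_j$. If the base is bounded, these are solitons.}
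\medskip

When both densities are even, the curve is traversed twice. Such \emph{folded} seeds are
handled as follows. Let an arc issuing from the origin be parametrised by $0<s\le s_*$,
smoothly up to $s_*$. Assume \eqref{adm} for $s<s_*$, and assume that $G$ has a simple zero
at $s_*$ while $N(s_*)>0$. The functions $\eta_j$ and $W$ are then smooth in $s$ up to
$s_*$. Set $s=s_*-\tau^2$. With $N$ still evaluated in the parameter $s$, the derivative
$dx/d\tau=\sqrt{\tau^2N/G}$ is smooth, even and positive. The equations \eqref{bloch} hold
for $\tau\neq0$ by the above argument, and for $\tau=0$ by continuity. We obtain an even
base and two \PT-symmetric solutions, with
\be
|x|=\frac12\int_s^{s_*}\sqrt{\frac NG}\,ds .
\label{fold}
\ee

It remains to see whether anything has been lost by assuming $G>0$. Suppose that $W$ is not
constant on any interval. Then neither is the density of a soliton. Indeed, a constant
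$\rho$ implies $\xi=0$, a constant $\eta$, and $2W\eta=P'$. Here $\eta\neq0$ would make $W$
constant, whereas $\eta=0$ would give $P=P'=0$, that is, $\rho=0$. The equation
$\eta_x=W\rho_x$ now shows that $\eta$ cannot vanish on an interval either.

Assume that $\Gamma=0$ on some interval, which we shrink so that $\eta_1\neq0$ there. Then
$Z_2=\lambda Z_1$ with a real $\lambda(x)$, and \eqref{bloch} gives
$\lambda_xZ_1=\lambda P_1'-P_2'$. The imaginary part shows that $\lambda$ is constant.
Hence $\rho_2=\lambda\rho_1+c$, where $\lambda\ne0$ because $\rho_2$ is not constant. The
relation $|Z_2|^2=\lambda^2|Z_1|^2$ becomes the polynomial identity
\[
(\lambda\rho+c)^2(\kappa_2^2-\lambda\rho-c)=\lambda^2\rho^2(\kappa_1^2-\rho).
\]
Its leading terms give $\lambda=1$. The double roots give $c=0$, and then
$\kappa_1=\kappa_2$. The two solutions of \eqref{bloch} thus coincide on the interval and,
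by uniqueness, everywhere. This proves the second half of the result.

\medskip\noindent
\textbf{Completeness.} \emph{Let the base be nonconstant on every interval, and let two of
its solitons differ by more than a constant phase. Then $G>0$ on an open dense subset of
the line. On each component of this set, the base and both solitons are given by
\eqref{rec}, \eqref{W} and \eqref{u}.}
\medskip

Even the quadrature \eqref{S} can be avoided. The function $f=P_1+P_2-2S=|Z_1-Z_2|^2$
satisfies
\[
\dot f=(P_1'-P_2')(\dot\rho_1-\dot\rho_2).
\]
On an arc where $\tau=\rho_1-\rho_2$ can serve as the parameter, this is a linear algebraic
equation for the sum of the densities:
\be
\rho_1-\rho_2=\tau,\qquad
\rho_1+\rho_2=\frac{\dot f-(\kappa_1^2+\kappa_2^2)\tau}{\kappa_1^2-\kappa_2^2-3\tau},\qquad
S=\frac{P_1+P_2-f}{2}.
\label{monge}
\ee
Thus $\rho_j$, $Z_j$ and $W$ are algebraic in $\tau$, the free function $f(\tau)$ and its
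first three derivatives.

Consider an arc on which \eqref{adm} holds and the denominator in \eqref{monge} is nonzero.
We may add to $f$ any smooth, $C^1$-small function with compact support inside this arc.
This preserves \eqref{adm} and changes neither the curve nor $S$ elsewhere. Consequently,
each of the seeds in sections \ref{presc} and \ref{asym} belongs to a family depending on
an arbitrary function. The base stays even if the two halves of the curve are varied
symmetrically.

\section{Symmetric solitons with prescribed propagation constants}
\label{presc}

Given $0<\kappa_1<\kappa_2$, choose an integer $k>\kappa_2/\kappa_1$ and define $b,p>0$ by
\[
\kappa_1^2=b^2+p^2,\qquad \kappa_2^2=b^2+k^2p^2 .
\]
We take the folded seed
\be
\rho_1=\epsilon s,\qquad \rho_2=\pm s^k ,
\label{seedk}
\ee
where $\epsilon\neq0$. With $\ln s$ as the parameter, equations \eqref{S} and \eqref{GN}
give $S=\rho_1\rho_2\hat S$, $G=\rho_1^2\rho_2^2\hat G$ and $N=\rho_1^2\rho_2^2\hat N$,
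where
\begin{align*}
\hat S&=b^2+kp^2-\frac{3k\rho_1}{2(k+2)}-\frac{3\rho_2}{2(2k+1)},\\
\hat G&=(\kappa_1^2-\rho_1)(\kappa_2^2-\rho_2)-\hat S^2,\\
\hat N&=(k-1)\left[(k-1)b^2-\frac{k^2\rho_1}{k+2}+\frac{\rho_2}{2k+1}\right].
\end{align*}
Letting $L=\hat S-k(\kappa_1^2-\rho_1)$, the first identity in \eqref{id} reads
$(\kappa_1^2-\rho_1)\hat N=\hat G+L^2$.

To verify the conditions on a folded seed, set $\epsilon=0$ in these polynomials. Then
$\hat G$ is a concave quadratic in $\rho_2$, equal to $(k-1)^2b^2p^2>0$ at $\rho_2=0$. It
has one simple root of each sign, and the sign in \eqref{seedk} selects one of them as the
fold point $s_*$. The linear functions $\hat N$ and
$L=-(k-1)b^2-\frac{3}{2(2k+1)}\rho_2$ have no common zero, so $\hat N>0$ wherever
$\hat G\geq0$. The simple root $s_*$, and the inequalities $\hat N>0$ and
$\rho_1<\kappa_1^2$ on $[0,s_*]$, persist for all sufficiently small $|\epsilon|$.

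Equations \eqref{rec}, \eqref{W} and \eqref{fold} now give
\be
W=\frac{d}{ds}\left(\frac{sL}{\sqrt{\hat N}}\right),\qquad
|x|=\frac12\int_s^{s_*}\sqrt{\frac{\hat N}{\hat G}}\,\frac{ds}{s}.
\label{Wk}
\ee
As $|x|\to\infty$, the variable $s$ decays like $e^{-2p|x|}$ and $W\to-b$. The signs of the
two densities are at our disposal, and we arrive at the following conclusion.

\medskip\noindent
\emph{For any $\kappa_1\neq\kappa_2$, the even base \eqref{Wk} supports two exact
\PT-symmetric solitons with the propagation constants $\kappa_1^2$ and $\kappa_2^2$. Both
may be assigned to the attractive equation, both to the repulsive one, or one to each.}

\section{Elementary solitons: two examples}
\label{elem}

For special seeds the integral defining $x$ can be inverted. Let $b$ be real, $p>0$,
$\delta>0$ and $\Lambda=\sqrt{b^2/9+4\delta p^2}$. Consider the base
\be
W=s-b,\qquad s(x)=\frac{2p^2}{\Lambda\cosh 2px-b/3}.
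\label{Wel}
\ee
The function $s$ satisfies
\[
s_x^2=4s^2Q(s),\qquad Q(s)=p^2+\tfrac13bs-\delta s^2 .
\]
If the density is a polynomial in $s$, the conditions \eqref{short} are met by
$\eta=\int_0^s(s-b)\,d\rho$ provided that
\be
\kappa^2-\rho=\left(\frac{\eta}{\rho}\right)^2+Q\left(\frac{s\rho_s}{\rho}\right)^2 .
\label{poly}
\ee
The phases will be expressed through
\[
\phi_c(x)=\arctan\left(\sqrt{\frac{\Lambda+c}{\Lambda-c}}\,\tanh px\right),\qquad
\frac{d\phi_c}{dx}=\frac{p\sqrt{\Lambda^2-c^2}}{\Lambda\cosh2px-c}.
\]

In the first example, $\delta=\frac14$ and $b>0$. For $\rho\propto s$ we have
$\eta/\rho=\frac12s-b$, and for $\rho\propto s^2$ we have $\eta/\rho=\frac23s-b$. The
right-hand side of \eqref{poly} equals, respectively,
\[
(\tfrac12s-b)^2+Q=b^2+p^2-\tfrac23bs,\qquad
(\tfrac23s-b)^2+4Q=b^2+4p^2-\tfrac59s^2 .
\]
The attractive equation therefore has the two solitons
\be
u_1=\sqrt{\tfrac23bs}\;e^{i\phi_{b/3}},\quad \kappa_1^2=b^2+p^2;\qquad
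u_2=\tfrac{\sqrt5}{3}\,s\,e^{\frac23i\phi_{b/3}},\quad \kappa_2^2=b^2+4p^2 .
\label{ex1}
\ee
Their seed has the form \eqref{seedk} with $k=2$, up to a scaling of $s$. The polynomial
$\hat N=(b-s/3)^2$ is a perfect square in this case.

In the second example, $\delta=\frac1{12}$ and $b$ is arbitrary. This base carries
\emph{three} elementary solitons. Since $(\frac23s-b)^2+4Q=b^2+4p^2+\frac19s^2$, one of
them is
\be
\rho_0=-\tfrac19s^2,\qquad \theta_0=\tfrac{2}{\sqrt3}\phi_{b/3},\qquad
\kappa_0^2=b^2+4p^2 .
\label{ex20}
\ee
For the other two we try $\rho=-\frac19s(s+\gamma)$ and $\kappa^2=b^2+p^2$, so that
\[
\frac{\eta}{\rho}=\frac{s(4s+3\gamma)}{6(s+\gamma)}-b,\qquad
\frac{s\rho_s}{\rho}=\frac{2s+\gamma}{s+\gamma}.
\]
The left-hand side of \eqref{poly} then exceeds the right-hand side by
\[
\frac{s(3s+2\gamma)}{18(s+\gamma)^2}\,\left(\gamma^2+6b\gamma-18p^2\right).
\]
This vanishes for two values of $\gamma$. With $r=\sqrt{b^2+2p^2}$, we obtain
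\be
\rho_\pm=-\tfrac19s\,(s+\gamma_\pm),\qquad \gamma_\pm=-3b\pm3r,\qquad
\theta_\pm=\tfrac2{\sqrt3}\phi_{b/3}+\phi_{\mp r/3},\qquad \kappa_\pm^2=b^2+p^2 .
\label{ex2}
\ee
Here $\gamma_+>0$, so $\rho_+<0$. Also $\gamma_-<0$ and $Q(-\gamma_-)=-\gamma_-^2/36<0$,
while $Q\geq0$ on the range of $s(x)$. Hence $s<-\gamma_-$ and $\rho_->0$. The solitons
$\rho_0$ and $\rho_+$ thus belong to the repulsive equation, and $\rho_-$ to the attractive
one.

The choice $b=0$, $p=\frac12$ turns \eqref{Wel} into a Scarff II base:
\be
W=\sqrt3\,\sech x,\qquad \rho_0=-\tfrac13\sech^2x,\qquad
\rho_\pm=-\tfrac13\sech x\left(\sech x\pm\sqrt{\tfrac32}\right),
\label{scarff}
\ee
with $\kappa_0^2=1$ and $\kappa_\pm^2=\frac14$. The first of these solitons is the known
one \cite{Shi}. We have not found the other two in the literature.

\section{Asymmetric solitons in a \PT-symmetric potential}
\label{asym}

Let $\kappa_1=\kappa_2=\kappa$, and let the seed curve be symmetric about the diagonal:
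$\rho_2(\tau)=\rho_1(-\tau)$. The right-hand side of \eqref{S} is then odd, so $S$ is even
and vanishes at both ends as soon as it vanishes at one. The functions $G$ and $N$ are even
too. Under the conditions \eqref{adm}, equations \eqref{rec} and \eqref{W} give
$\eta_2(\tau)=\eta_1(-\tau)$, an odd $x(\tau)$ and an even $W$. The potential is therefore
\PT-symmetric, while its two solitons are mirror images of each other:
$u_2(x)=u_1^*(-x)$.

A simple seed of this type is the cubic
\be
\rho_{1,2}=y\,(\alpha\pm\beta\tau),\qquad y=1-\tau^2,\qquad -1<\tau<1,
\label{seeda}
\ee
with $0<\beta<\alpha$. The quadrature \eqref{S} yields
\[
S=y^2\left[\kappa^2(\alpha^2-\beta^2\tau^2)-\alpha(\alpha^2-\beta^2)y
-\tfrac32\alpha\beta^2y^2\right].
\]
Substituting in \eqref{GN}, we find $N=4\alpha\beta^2y^4n$ and $G=\beta^2y^6m$, where
\[
n=\nu-2\beta^2y+\tfrac34\beta^2y^2,\qquad
m=(\alpha^2-\beta^2\tau^2)\,n-\tfrac14\beta^4\tau^2y^2,\qquad
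\nu=\alpha\kappa^2-\alpha^2+\beta^2 .
\]

On the interval $0\le y\le1$ we have $n\geq\alpha\kappa^2-\alpha^2-\beta^2/4$ and
$\tau^2y^2\le4/27$. Both $n$ and $m$ are therefore positive on $-1\le\tau\le1$ if
\be
(\alpha^2-\beta^2)\left(\alpha\kappa^2-\alpha^2-\tfrac14\beta^2\right)>\tfrac1{27}\beta^4 .
\label{ineq}
\ee
In that case the curve is regular and $G>0$. It follows that $P_1$ has no zeros and, being
positive near the ends, is positive throughout. So the conditions \eqref{adm} hold. The
inequality \eqref{ineq} is satisfied for every $0<\alpha<\kappa^2$ when $\beta$ is small,
and for every $\beta<\alpha$ when $\kappa$ is large. An instance is $\alpha=\kappa=2$,
$\beta=1$.

Equations \eqref{rec} give
\begin{gather}
x=\int_0^\tau\sqrt{\frac{\alpha n}{m}}\,\frac{d\tau}{1-\tau^2},\label{xa}\\
\eta_{1,2}=\frac{y}{\sqrt{\alpha n}}\left[
\alpha\left(\nu-\tfrac52\beta^2y+\tfrac54\beta^2y^2\right)
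\pm\beta\tau\left(\nu-\tfrac52\beta^2y+\tfrac32\beta^2y^2\right)\right].\label{etaa}
\end{gather}
The base is most easily found as $W=d(\eta_1+\eta_2)/d(\rho_1+\rho_2)$:
\be
W=\frac{\nu^2-6\nu\beta^2y+\frac{15}4\beta^2(\nu+2\beta^2)y^2
-\frac{65}8\beta^4y^3+\frac{15}8\beta^4y^4}{\sqrt\alpha\;n^{3/2}} .
\label{Wa}
\ee
This is a real-analytic even function of $x$ which approaches $\sqrt{\nu/\alpha}$
exponentially. It is not constant, since $dW/dy=-3\beta^2/\sqrt{\alpha\nu}$ at $y=0$. We
have obtained an exact realisation of the symmetry breaking observed numerically in
\cite{Yang}.

\medskip\noindent
\emph{Under the condition \eqref{ineq}, the attractive Gross-Pitaevskii equation with the
\PT-symmetric Wadati potential \eqref{xa}, \eqref{Wa} has a pair of asymmetric solitons.
Their densities are given by \eqref{seeda} and their phases by \eqref{u} and \eqref{etaa}.}
\medskip

The asymmetry need not be small. The ratio $\rho_1(x)/\rho_1(-x)$ tends to
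$(\alpha+\beta)/(\alpha-\beta)$ as $x\to+\infty$, and this can be any number greater than
one.

\section{Lumps and bubbles over a nonvanishing background}
\label{dark}

In \cite{BZK}, solitons on a constant background required a separate procedure. They can in
fact be read off the bright ones. Let $u$ be a soliton of either sign of $\rho$, with $q$
and $\theta$ as in section \ref{dens}, and put
\be
w=q^*e^{i\chi},\qquad \chi=\int W\,dx-2\theta .
\label{dual}
\ee
Using \eqref{ric}, together with $\theta_x=W-\im q$ and $\rho_x=-2\rho\re q$, we find
\[
(\partial_x-iW)\,w=\rho\,e^{i\chi},\qquad
(\partial_x+iW)\left(\rho\,e^{i\chi}\right)=-2\rho\,w .
\]
Since $|w|^2=\kappa^2-\rho$, these two equations combine into
\be
w_{xx}+(W^2-iW_x)w-2|w|^2w=-2\kappa^2w .
\label{rep}
\ee
This is the stationary repulsive equation \emph{with the same potential}. A soliton of the
attractive equation is mapped to a bubble in the background density $\kappa^2$, and a
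soliton of the repulsive equation to a lump. The current is
$\im(w^*w_x)=W|w|^2+\eta$, so the condensate flows at infinity whenever $W$ has a nonzero
limit.

The map \eqref{dual} explains why the base $\frac32\cos\alpha\,\sech x$ turned up twice in
\cite{BZK}, once with a bright soliton and once with a bubble. It also doubles each of our
examples. The base \eqref{Wa} supports two exact asymmetric bubbles. The repulsive equation
with the base \eqref{scarff} has five localised solutions with elementary densities: two
bright solitons, two lumps and one bubble.

\section{Three solitons: the limit of the procedure}
\label{three}

Three solitons may occur in closed form, as in \eqref{ex20} and \eqref{ex2}. We now show
that they admit no general formula of the type \eqref{monge}. The argument goes back to
Cartan \cite{Cartan} (see also \cite{MR}); we give it in full.

Write $Z_j=a_je^{i\mu_j}$, where $a_j=\sqrt{P_j}>0$ is a function of $\rho_j$. In the space
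of the variables $(\rho_j,\mu_j)$, the equations \eqref{bloch} prescribe the velocity
$2F-2WR$, where
\[
F=\sum_jF_j,\qquad F_j=-a_j\cos\mu_j\,\partial_{\rho_j}+a_j'\sin\mu_j\,\partial_{\mu_j},
\qquad R=\sum_j\partial_{\mu_j}.
\]
Whatever the base and the parametrisation, trajectories are tangent to the plane field
$\mathcal D_0$ spanned by $F$ and $R$.

By a \emph{quadrature-free recipe} we mean a smooth map $\Phi(\tau,f,\dot f,\dots,f^{(M)})$
into this space with two properties. It has full rank at some point, so that it covers an
open set of states. And it turns every function $f(\tau)$ into a curve tangent to
$\mathcal D_0$. No restriction is placed on how $x$ and the phases $\theta_j$ are computed
afterwards.

For two solitons, \eqref{monge} and \eqref{rec} define such a recipe. Indeed,
$(\tau,f,\dot f)$ are local coordinates equivalent to $(\rho_1,\rho_2,S)$. The derivative
$\ddot f$ fixes the slope $\xi_2/\xi_1$, and $R(\xi_2/\xi_1)=-\Gamma/\xi_1^2\neq0$.

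Turning to three solitons, let $\tilde F_j=[\partial_{\mu_j},F_j]$,
$\tilde F=\sum\tilde F_j$ and $\Omega_j=3\rho_j-\kappa_j^2$. A direct calculation gives
\begin{gather*}
[R,F]=\tilde F,\qquad [R,\tilde F]=-F,\qquad
H:=[F,\tilde F]=\sum_j\Omega_j\partial_{\mu_j},\\
[H,F]=\sum_j\left(\Omega_j\tilde F_j+3a_j\cos\mu_j\,\partial_{\mu_j}\right),\qquad
[H,\tilde F]=-\sum_j\left(\Omega_jF_j+3a_j\sin\mu_j\,\partial_{\mu_j}\right).
\end{gather*}
Suppose that
\[
c_1F+c_2\tilde F+c_3[H,F]+c_4[H,\tilde F]+c_5R+c_6H=0
\]
at a point with $(\mu_1,\mu_2,\mu_3)=(0,0,\pi/2)$ and distinct $\Omega_j$. The
$\rho$-components give $c_1=c_4=0$ and $c_2=-c_3\Omega_3$. The $\mu_3$-component gives
$c_5=-c_6\Omega_3$. The two remaining components reduce to
\[
c_3\left(a_j'+\frac{3a_j}{\Omega_j-\Omega_3}\right)+c_6=0,\qquad j=1,2 .
\]
For fixed $\rho_1$ and $\rho_2$, the two brackets are different rational functions of
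$\Omega_3$, because their poles differ. So, for all but finitely many $\rho_3$, all
coefficients vanish. By analyticity, the six vector fields are independent on an open dense
set. On that set, the distributions
$\mathcal D_{l+1}=\mathcal D_l+[\mathcal D_l,\mathcal D_l]$ have the ranks
\be
\operatorname{rank}\mathcal D_l=2,\ 3,\ 4,\ 6\qquad\text{for}\quad l=0,1,2,3 .
\label{ranks}
\ee

Assume that a recipe exists. In the space with coordinates $(\tau,f_0,\dots,f_M)$, let
$\mathcal C_i$ be spanned by $\partial_\tau+\sum_{l<M}f_{l+1}\partial_{f_l}$ and
$\partial_{f_M},\dots,\partial_{f_{M-i}}$. Then
$\mathcal C_{i+1}=\mathcal C_i+[\mathcal C_i,\mathcal C_i]$, and $\mathcal C_M$ is the whole
tangent space. Restrict $\Phi$ to an open set where it has full rank, where \eqref{ranks}
holds on the image, and where all $E_i=d\Phi(\mathcal C_i)$ have constant rank. The rank of
$E_i$ grows by at most one at each step and ends at six. The tangency requirement means
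that $E_0\subset\mathcal D_0$.

Let $E_i\subset\mathcal D_l$, and let $\vartheta$ be a one-form annihilating
$\mathcal D_l$. For any sections $X,Y$ of $\mathcal C_i$ we have
\[
\vartheta\left(d\Phi[X,Y]\right)=-d\vartheta\left(d\Phi X,d\Phi Y\right).
\]
This has two consequences. If $E_i\subset\mathcal D_0$ has rank less than two, then
$E_{i+1}\subset\mathcal D_0$. If $E_i=\mathcal D_l$, then $E_{i+1}=\mathcal D_{l+1}$. By
the first, $E_i=\mathcal D_0$ for some $i$. By the second, $E_{i+2}$ then has rank four and
$E_{i+3}$ has rank six, which is impossible. A recipe for more solitons would project onto
one for three, and so we have proved the following.

\medskip\noindent
\emph{Whatever the propagation constants, a quadrature-free recipe exists for two solitons
and does not exist for three or more.}

\section{Concluding remarks}

We have extended the construction of exactly solvable Wadati potentials from one soliton to
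two, while keeping the freedom of an arbitrary function. The propagation constants can be
prescribed at will. When they coincide, the procedure produces \PT-symmetric potentials
with exact symmetry-broken solitons. Every bright soliton is accompanied by an exact lump
or bubble.

One could try to reach the same goal by running the procedure of \cite{BZK} twice and
equating the two bases. That leads to a nonlinear integro-differential equation linking the
two seed functions. The present approach avoids it by giving up $x$ as the independent
variable. The base then disappears from \eqref{S}, and the only integrations left are
quadratures of known functions.

The construction in section \ref{general} is not tied to the cubic nonlinearity. If
$2\sigma|u|^2$ in \eqref{stat} is replaced with $\mathcal N(|u|^2)$, equations
\eqref{bloch} hold for $\rho=|u|^2$ and $Z=u^*v$ with
$P=\rho\left(\kappa^2\rho-\int_0^\rho\mathcal N\right)$. The formulas \eqref{S},
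\eqref{GN}, \eqref{rec} and \eqref{W} remain unchanged.

Three matters are left open. Our asymmetric solitons are given parametrically, through the
hyperelliptic integral \eqref{xa}, and we do not know whether an elementary example exists.
The result of section \ref{three} does not exclude special three-soliton families, or
recipes involving further integrations. Finally, we have not examined the stability of the
solutions.

\end{document}
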